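# A short proof that matroids of large girth contain a clique or its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Hatzel, Knauer, McCarty and Ueckerdt proved that every cosimple GF($q$)-representable matroid of sufficiently large girth has an $M(K_t)$- or $M(K_t)^*$-minor. Their proof combines the Geelen–Whittle density theorem with Haussler's packing lemma. We derive the result from the density theorem alone, by a half-page greedy argument. The argument uses no representation, so it also proves their conjectured extension to matroids that exclude a line and its dual. An appendix proves the density theorem, so the paper relies only on basic matroid theory.

## 1. Introduction

We use the terminology of Oxley [9]. The *girth* of a matroid is the size of its smallest circuit. In statements about girth, matroids are assumed to be nonempty. The following theorem was conjectured by Geelen, Gerards and Whittle [3, Conjecture 5.4]. Its graphic case is due to Thomassen [10].

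**Theorem 1** (Davies, Hatzel, Knauer, McCarty and Ueckerdt [1]). *For every finite field* GF($q$) *and every integer $t$, there is an integer $f(t,q)$ such that every cosimple* GF($q$)*-representable matroid of girth at least $f(t,q)$ has an $M(K_t)$- or $M(K_t)^*$-minor.*

A *point* of a matroid $N$ is a parallel class of non-loop elements, possibly a singleton. Let $\varepsilon(N)$ be the number of points. Call $M$ *$\ell$-sparse* if $\varepsilon(N)\le \ell\, r(N)$ for every minor $N$ of $M$.

**Theorem 2** (Geelen and Whittle [4]). *For all integers $q,t\ge2$, there is a positive integer $\ell=\ell(t,q)$ such that every matroid with no $U_{2,q+2}$- or $M(K_t)$-minor is $\ell$-sparse.*

### The previous proof

The only earlier proof of Theorem 1 that I know is the one in [1]. It fixes a basis $B$ and encodes a representing matrix as a set system on $B\times(\mathrm{GF}(q)-\{0\})$. It bounds the shatter function of this system using Theorem 2, and then applies Haussler's packing lemma [5].

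The packing lemma is a substantial result. Its standard proof, as simplified by Chazelle (see [7, Lemma 5.14]), bounds the density of unit-distance graphs in terms of VC-dimension. It then estimates in two ways the expected weight of such a graph on a random sample.

### What is new

We replace the encoding, the shatter function and the packing lemma by a direct proof of the following statement.

**Lemma 3.** *Let $\ell\ge1$, let $M$ be an $\ell$-sparse matroid with a basis $B$, and suppose that $d=|E(M)-B|$ is positive. Then $M$ has a circuit $Z$ with*
$$|Z-B|\le2\qquad\text{and}\qquad |Z\cap B|\le 256\,\ell^2|B|/d .$$

The proof contracts all of $B$ and then undoes the contractions one at a time. It tracks the sum of $\sqrt{|P|}$ over the points $P$. If there is no short circuit, each step can increase this sum by $2\ell$, until the sum exceeds the number of elements. The only tools are the pigeonhole principle and the inequality $\sqrt a+\sqrt b\ge\sqrt{a+b}$.

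Lemma 3 yields a stronger result than Theorem 1.

**Theorem 4.** *Let $q,t\ge2$ be integers and let $\ell=\ell(t,q)$. Let $M$ be a nonempty cosimple matroid with no minor isomorphic to $U_{2,q+2}$, $U_{q,q+2}$, $M(K_t)$ or $M(K_t)^*$. Then for every basis $B$ of $M$, there is a circuit $Z$ with $|Z|\le256\,\ell^3$ and $|Z-B|\le2$.*

This includes the refinement of Theorem 1 for a prescribed basis [1, Theorem 4]. Taking $q=t$ proves Conjecture 6 of [1], which to my knowledge was open.

The ideas of contracting subsets of a fixed basis and of applying Theorem 2 to both $M$ and $M^*$ come from [1]. Averaging to find an element that separates many pairs is standard, and also occurs in the proof of the packing lemma. The new ingredient is the square-root potential.

## 2. The proof

**Proof of Lemma 3.** Suppose there is no such circuit. Let $X=E(M)-B$. For $C\subseteq B$, define
$$M_C=(M/C)|X,\qquad \Phi(C)=\sum_{P\text{ a point of }M_C}\sqrt{|P|}.$$
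Then $0\le\Phi(C)\le d$. We will show:

> $(*)$ If $|B-C|\le d/(2\ell)$, then $\Phi(C-b)\ge\Phi(C)+2\ell$ for some $b\in C$.

Starting from $C=B$, we can apply $(*)$ more than $d/(2\ell)$ times. This gives $\Phi>d$, a contradiction. It remains to prove $(*)$.

*Choosing $b$.* The matroid $M_C$ has $d$ elements and rank at most $|B-C|$, so it has at most $d/2$ points. Pair up the elements within each point, leaving at most one element per point unpaired. These pairs and the loops form at least $d/4$ disjoint circuits of $M_C$, each of size at most two.

For each such circuit $Y$, the set $C\cup Y$ has nullity one in $M$, so it contains a unique circuit $Z_Y$ of $M$. By our supposition, $|Z_Y\cap C|>256\ell^2|B|/d$. Hence
$$\sum_Y|Z_Y\cap C|>64\ell^2|B|,$$
and some $b\in C$ lies in $Z_Y$ for at least $64\ell^2$ of the sets $Y$. Call these sets *broken*. If $Y$ is broken, then $(C-b)\cup Y$ is independent in $M$, so $Y$ is independent in $M_{C-b}$.

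*Estimating the gain.* Give the loops of $M_C$ weight $0$, and give each element of a point $Q$ of $M_C$ weight $1/\sqrt{|Q|}$. The total weight is $\Phi(C)$.

The matroid $M/C$ arises from $M/(C-b)$ by contracting $b$. So every loop of $M_{C-b}$ has weight $0$. Moreover, every point $P$ of $M_{C-b}$ either

- consists of loops of $M_C$, and has weight $w(P)=0$; or
- lies in a point $Q$ of $M_C$, and has weight $w(P)=|P|/\sqrt{|Q|}\le\sqrt{|P|}$.

Call $P$ *light* if $w(P)\le\sqrt{|P|/2}$. A broken loop lies in a point of the first kind, which is light. A broken pair meets two points inside the same $Q$. The smaller of these has size at most $|Q|/2$, so it is light.

Thus every broken set meets a light point. The broken sets are disjoint, so the light points contain at least $64\ell^2$ elements in total. Summing over the points $P$ of $M_{C-b}$ gives
$$
\begin{aligned}
\Phi(C-b)-\Phi(C)&=\sum_P\Big(\sqrt{|P|}-w(P)\Big)
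\ \ge\ \Big(1-\frac1{\sqrt2}\Big)\sum_{P\text{ light}}\sqrt{|P|}\\
&\ge\frac14\Big(\sum_{P\text{ light}}|P|\Big)^{1/2}\ \ge\ 2\ell .
\end{aligned}
$$
This proves $(*)$. ∎

**Proof of Theorem 4.** Since $U_{q,q+2}=U_{2,q+2}^*$, Theorem 2 shows that both $M$ and $M^*$ are $\ell$-sparse. The matroid $M^*$ is simple and has rank $d=|E(M)-B|$, so $0<|E(M)|\le\ell d$. Hence $d>0$ and $|B|\le(\ell-1)d$. Lemma 3 gives a circuit $Z$ with $|Z-B|\le2$ and
$$|Z|\le256\ell^2(\ell-1)+2\le256\ell^3. \qquad ∎$$

**Proof of Theorem 1.** We may assume $t\ge2$. The GF($q$)-representable matroids are closed under minors and duality, and do not include $U_{2,q+2}$. So they have no $U_{2,q+2}$- or $U_{q,q+2}$-minor. By Theorem 4, we may take $f(t,q)=256\,\ell(t,q)^3+1$. ∎

Nelson, Norin and Rivera Omana [8] showed that Theorem 2 holds with $\ell(t,q)=\lceil q^{(q-1)^2t^4\log t}\rceil$ for all sufficiently large $t$. With this value, the bound on $f(t,q)$ is explicit and singly exponential.

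## Appendix. A proof of Theorem 2

Theorem 2 is quoted without proof in [1], and a reader who accepts it can stop here. We include a proof to make the whole argument self-contained. It follows the plan of Geelen's proof [2] (see also [9, Theorem 14.10.10] and [8]), and the layered flats below are a variant of his constructed flats. No novelty is claimed for this plan.

Let $M$ have no $U_{2,q+2}$- or $M(K_t)$-minor. If $e$ is a non-loop of a minor $N$, then each line through $e$ has at most $q$ other points, so $\varepsilon(N)\le q\,\varepsilon(N/e)+1$. Induction gives Kung's bound [6]:
$$\varepsilon(N)<q^{r(N)}.\tag{1}$$

A set $F$ is *round* if, for every set $U$, either $F\cap U$ or $F-U$ spans $F$. The closure of a round set is round. A flat is round exactly when it is not the union of two smaller flats.

A flat $F$ of rank $k\ge1$ is *layered* if there are round flats $F_1\subset\dots\subset F_k=F$ with $r(F_i)=i$. Every rank-one flat is layered.

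**Lemma 5.** *Every layered flat of a minor $N$ of $M$ has rank less than $q^{t-1}$.*

**Proof.** Take $F_1\subset\dots\subset F_k$ as above. We may assume $k\ge t-1$. We show that for $t-1\le i\le k$, some contraction $(N|F_i)/C$ has rank $t-1$ and at least $i$ points. The lemma then follows from (1). For $i=t-1$, take $C=\emptyset$.

Suppose that $C$ works for some $i<k$. The matroid $L=(N|F_{i+1})/C$ has rank $t$, and $H=F_i-C$ is a hyperplane of $L$ with at least $i$ points. Since $F_{i+1}$ is round, $L$ has a basis $\{u_1,\dots,u_t\}$ disjoint from $H$. Contracting any $u_a$ leaves the restriction to $H$ unchanged. So if some $L/u_a$ has a point disjoint from $H$, then $C\cup\{u_a\}$ works for $i+1$.

Otherwise, for each edge $ab$ of $K_t$, there is an element $e_{ab}\in H$ that forms a triangle with $u_a$ and $u_b$.

- For a spanning tree of $K_t$, the corresponding $t-1$ elements together with $u_1$ span $L$. So they are distinct and independent.
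- For a cycle with vertex set $I$, the corresponding $|I|$ elements lie in $H\cap\mathrm{cl}_L(\{u_a:a\in I\})$, which has rank less than $|I|$. So they are dependent.

Thus the elements $e_{ab}$ form a copy of $M(K_t)$, a contradiction. ∎

**Proof of Theorem 2.** By Lemma 5 and (1), there is an integer $K=K(t,q)$ such that every layered flat of a simple minor of $M$ has at most $K$ subsets. In particular, it has at most $K$ elements. Put $p=1/(2K^2)$, and choose a positive integer $s$ with $(1-p^K)^s<p$. We show that $M$ is $\ell$-sparse for $\ell=K2^{sK}$.

Suppose not. Let $W(N)$ be the number of layered flats of $N$. This number is at least $\varepsilon(N)$ and is unchanged by simplification. Choose a simple minor $N$ of positive rank that maximizes $\lambda=W(N)/r(N)$. Then $\lambda>\ell$. Write $n=|E(N)|$ and $r=r(N)$, and let $\deg(e)$ be the number of layered flats of $N$ that contain $e$.

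*Step 1: $\deg(e)\ge\lambda/K$ for every $e$.* Discard every layered flat that lies inside a layered flat containing $e$. This discards at most $K\deg(e)$ flats. Each remaining layered flat $F$ avoids $e$. Hence $(N/e)|F=N|F$, and $\mathrm{cl}_{N/e}(F)$ is layered in $N/e$.

These closures are distinct. Suppose that two remaining flats $F\ne F'$ have the same closure in $N/e$. Then both are hyperplanes of $N|G$, where $G=\mathrm{cl}_N(F\cup\{e\})$. If $G$ were the union of two smaller flats, then each of the round flats $F,F'$ would lie in one of them, and so equal it. This would give $G=F\cup F'$, although $e\notin F\cup F'$. So $G$ is round and therefore layered. Then $F$ was discarded, a contradiction.

It follows that $\lambda r-K\deg(e)\le W(N/e)\le\lambda(r-1)$, which proves Step 1. Summing over $e$ gives $n\lambda/K\le K\,W(N)=K\lambda r$, so
$$n\le K^2r.\tag{2}$$

*Step 2: for every $e$, there are $s$ disjoint sets of size at most $K$, each of which spans $e$.* Choose them one at a time, and let $U$ be the union of those chosen so far. The subsets of $U$ have at most $2^{sK}$ distinct closures, and $\deg(e)>2^{sK}$ by Step 1. So some layered flat $F$ containing $e$ is not spanned by $F\cap U$. By roundness, $F-U$ spans $F$, and we take it as the next set.

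*Step 3: a small spanning set.* Form a random set $R$ by taking each element of $N$ independently with probability $p$. By Step 2, each element lies outside $\mathrm{cl}(R)$ with probability at most $(1-p^K)^s<p$. The set $R\cup(E(N)-\mathrm{cl}(R))$ always spans $N$, and its expected size is less than $2pn$. Hence $r<2pn=n/K^2$, contradicting (2). ∎
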